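\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}

\title{Near-Optimal Stochastic Online Correlated Selection\\ for Time-Varying Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Online Stochastic Matching with Poisson arrivals whose rates are known and vary arbitrarily over time. This is the regime of the Non-IID model in which each time step brings an online vertex with small probability. Chen, Huang, and Sun (FOCS 2024) measured rounding algorithms for the Non-IID model by a convergence rate $g$: an offline vertex with fractional allocation $y$ may stay unmatched with probability at most $g(y)$. Their algorithms reduce to two-way instances, and they asked for a multi-way algorithm that does not.

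We give such algorithms for time-varying arrivals, building on the Poisson--exponential duality of D\"utting, Feldman, and Molina (2026).
\begin{itemize}
\item \emph{Unweighted and Vertex-Weighted Matching:} On every graph, we round any offline rule with convergence rate arbitrarily close to $(1-y/\kappa)^\kappa$, where $\kappa\approx2.31$. No algorithm can beat $(1-y/2)^2$, and the two curves differ by less than $0.02$. The competitive ratio improves from $0.69$ to $0.73$.
\item \emph{Display Ads:} When the offline vertices form large symmetric classes, the optimal competitive ratio is $\frac34$, with or without edge weights. The previous ratio for Display Ads was $0.644$.
\item \emph{Hardness:} On general graphs the optimal ratio is strictly below $\frac34$, even without weights.
\end{itemize}
We do not determine the optimal ratio on general graphs, and our algorithmic results do not cover time steps with large arrival probabilities.
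\end{abstract}

\section{Introduction}

A matching platform can often forecast its demand, but the forecast changes through the day. An advertising platform sees different searches at breakfast and at midnight. A dispatcher sees flexible advance bookings first and inflexible urgent requests later. In both cases, a resource given to an early request may turn out to be the only option for a late one.

\emph{Online Stochastic Matching}~\cite{FMMM09} models such problems by drawing the online vertices from a known distribution. The case of a fixed distribution was recently settled. D\"utting, Feldman, and Molina~\cite{DFM26} achieved ratio $1-e^{1-e}\approx0.82$ for unweighted matching, which meets the upper bound of~\cite{CGPV25}. Afshinmehr and Ashuri~\cite{AA26} extended the result to edge weights with free disposal, also known as \emph{Display Ads}.

Less is known when the distribution changes over time. Tang, Wu, and Wu~\cite{TWW22} introduced the \emph{Non-IID} model, gave a $0.666$-competitive algorithm, and proved an upper bound of $\frac34$. Chen, Huang, and Sun~\cite{CHS24} introduced \emph{Stochastic Online Correlated Selection} (SOCS) and obtained $0.69$ for unweighted and vertex-weighted matching and $0.644$ for Display Ads. To our knowledge, these are also the best ratios in the literature for time-varying Poisson arrivals.

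Their algorithms first shortlist at most two neighbors of the online vertex, without regard to which neighbors are still available. They point out that this is wasteful and leave the design of a multi-way SOCS as a future direction. This paper takes up that question for time-varying Poisson arrivals. Table~\ref{tab:summary} summarizes the results.

\begin{table}[ht]
\centering
\caption{Competitive ratios for time-varying Poisson arrivals. The cited results were proved in the general Non-IID model.}
\label{tab:summary}
\begin{tabular}{lcc}
\toprule
& Algorithm & Upper bound\\
\midrule
Unweighted and vertex-weighted, all graphs & $0.69$~\cite{CHS24} $\to\mathbf{0.73}$ & $3/4$~\cite{TWW22} $\to$ \textbf{below} $\mathbf{3/4}$\\
Display Ads, large symmetric markets & $0.644$~\cite{CHS24} $\to\mathbf{3/4}$ & $3/4$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Conceptual Contribution: Multi-Way SOCS from Shifted Demands}

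The duality of~\cite{DFM26} expresses the expected offline optimum as the expected value of a flow problem. Each online type supplies its total arrival rate, and each offline vertex $j$ has an independent demand $Z_j\sim\mathrm{Exp}(1)$.

Our main algorithm solves this flow problem on the \emph{future} arrivals and the \emph{unmatched} vertices, with demands $h_j+Z_j$. The shift $h_j$ grows whenever $j$ has a chance of being matched. We share the future supply so as to minimize a convex function of the expected unmet demands, and use the derivatives of this function as priorities. An online vertex goes to its unmatched neighbor of highest priority.

Suppose that $j$ is matched in the current step with a small probability $q$. This affects the other vertices in two ways. With probability $q$, vertex $j$ leaves and releases its share of the future supply. Meanwhile its shift grows, which takes supply away from the others. If the shift grows by exactly $q$, then by memorylessness the release makes up for the loss in expectation. Shifted demands and this identity come from the analysis of stationary arrivals~\cite{DFM26,AA26}; in~\cite{AA26}, all vertices share one shift and the potential is linear in the flow.

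The new ingredients are a separate shift for each vertex, the convex potential that defines the priorities, and a way to pay for its convexity.

\subsection{Results and Techniques: Unweighted and Vertex-Weighted Matching}

\paragraph{Near-Optimal Convergence Rate.}
We obtain convergence rate $(1-y/\kappa)^\kappa$ with $\kappa=1+1/0.762$, and hence competitive ratio $0.73$ (Theorem~\ref{thm:main} and its corollaries). The rate is measured against the matching probabilities of an offline rule. This is the benchmark that motivates the definition in~\cite{CHS24}, although their guarantees also hold against an LP relaxation.

\paragraph{Summary of Techniques.}
Under a convex potential, a cancellation in expectation is not enough. A vertex loses supply gradually and regains it in one jump, and the jump is worth less than its linear approximation. We make up the difference by growing the shift at the slower rate $r=0.762$. The potential that fits rate $r$ gives the exponent $\kappa=1+1/r$, so $r=1$ would give the best possible curve $(1-y/2)^2$.

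It remains to bound the jumps. They are largest for a recipient with a large shift, so we cap all shifts at $\ln(1+r)$. We design the potential so that the cap costs nothing in the initial guarantee. An explicit calculation then bounds the influence of one vertex on another, on every graph (Lemma~\ref{lem:influence}).

\subsection{Results and Techniques: Display Ads}

\paragraph{Optimal Ratio in Symmetric Markets.}
Suppose that the offline vertices form classes of size at least $K$, and that permuting the vertices within a class leaves the arrival rates unchanged. The number of classes, the degrees, and the time dependence are arbitrary. We give a $(\frac34-O(K^{-1/2}))$-competitive algorithm for Display Ads (Theorem~\ref{thm:display}). The constant $\frac34$ is optimal.

\paragraph{Summary of Techniques.}
We replace the random demands in each class by their expected order statistics and solve a single LP. By symmetry, the algorithm may permute the LP solution afresh at each arrival. It gives the largest flows to the vertices that hold the smallest weights, which is the right choice at all weight-levels simultaneously.

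\subsection{Results and Techniques: Hardness}

One might expect $\frac34$ to be the answer on all graphs. Theorem~\ref{thm:hard} shows that it is not. In the hard instance, the number of vertices that an online algorithm has matched in a small cluster has a larger variance than the corresponding offline count. Hence a later online vertex of degree two finds both neighbors taken slightly more often.

\subsection{Future Directions}

\paragraph{Large Arrival Probabilities.}
The duality needs Poisson arrivals. For example, a single edge that arrives with certainty has optimum $1$, while the flow problem has expected value $1-\frac1e$. We do not know a substitute, and $0.69$ is not improved here for the general Non-IID model.

\paragraph{The Optimal Ratio and Edge Weights.}
On general graphs, the optimal ratio for vertex-weighted matching with time-varying arrivals lies in $[0.73,0.75)$. Its exact value is open. So is the extension of Theorem~\ref{thm:main} to Display Ads and AdWords.

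\subsection{Related Works}

\paragraph{Online Stochastic Matching.}
Before~\cite{DFM26}, a long series of papers including~\cite{FMMM09,MGS12,JL14,HS21,HSY22} had reached ratio $0.716$ for IID arrivals. Xu~\cite{Xu26} gave another proof of the duality. For Non-IID arrivals, the best fractional algorithm that we know is $0.718$-competitive~\cite{TWW22}.

\paragraph{Online Correlated Selection.}
OCS was introduced for Display Ads in the adversarial model~\cite{FHTZ20}, and multi-way versions followed~\cite{GHH21,BC21}. See~\cite{HPYZ26,FH26} for recent progress. Our results do not apply to that model.

\section{Preliminaries}

\paragraph{Notations.}
Let $x^+=\max\{x,0\}$. For a vector $z$ and a set $A$, let $z(A)=\sum_{j\in A}z_j$, and let $z_A$ be $z$ with its coordinates outside $A$ set to zero. The vector $Z$ always has independent $\mathrm{Exp}(1)$ coordinates. The constants hidden by $O$, $\Omega$, and $\Theta$ are absolute.

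\subsection{Arrival Models}

Let $I$ be a finite set of online types and $J$ a finite set of offline vertices. Type $i$ has neighbors $N(i)\subseteq J$, and $N(A)$ denotes the set of types with a neighbor in $A\subseteq J$. Each edge has a weight $w_{ij}\ge0$. The algorithm assigns each online vertex to at most one neighbor upon arrival, and each offline vertex earns the largest weight assigned to it. This is Display Ads. Vertex-weighted matching is the case $w_{ij}=w_j>0$, and unweighted matching is the case $w_{ij}=1$. We write $\ALG$ for the algorithm's expected value and $\OPT$ for the expected maximum weight of a matching.

\paragraph{Sparse Non-IID Model.}
There are $T$ independent time steps. In step $t$, an online vertex of type $i$ arrives with a known probability $f_i^t$, and at most one vertex arrives. The instance is \emph{$\eps$-sparse} if $\sum_i f_i^t\le\eps\le\frac12$ for all $t$.

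\paragraph{Poisson Model.}
The types arrive according to independent Poisson processes on $[0,1]$ with known integrable intensities $\lambda_i(s)$. For any $\eps>0$, we can cut $[0,1]$ into intervals of total rate at most $\eps$ and ignore all but the first arrival in each. This gives an $\eps$-sparse instance with
\[
\sum_t f_i^t\ge(1-\eps)\int_0^1\lambda_i(s)\,\dif s .
\]
Our algorithms run on this instance, but we always compare them with offline solutions of the original one. Thus the theorems below hold in both models, with $\eps$ of our choice in the Poisson model.

An \emph{offline rule} maps the realized arrivals to a possibly random matching. Its \emph{marginal} $y_j$ is the probability that it matches $j$.

\subsection{Existing Relaxation: Exponential Demands}

For supplies $\lambda\in\mathbb R_{\ge0}^I$ and demands $z\in\mathbb R_{\ge0}^J$, define
\[
\LP(\lambda,z)=\max\Big\{\sum_{i}\sum_{j\in N(i)}w_{ij}x_{ij}\ :\ \sum_jx_{ij}\le\lambda_i,\ \ \sum_ix_{ij}\le z_j,\ \ x\ge0\Big\},
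\]
with one variable for each edge. Let $\nu(\lambda,z)$ be the value for unit weights. By the max-flow min-cut theorem,
\begin{equation}\label{eq:cut}
\nu(\lambda,z)=\min_{A\subseteq J}\big\{\lambda(N(A))+z(J\setminus A)\big\}.
\end{equation}

\begin{theorem}[{\cite[Theorems 3.1 and H.1]{DFM26}; see also \cite[Theorem 2.1]{AA26}}]\label{thm:dfm}
If each type $i$ independently has $\mathrm{Poisson}(\lambda_i)$ copies, then the expected maximum weight of a matching equals $\E\,\LP(\lambda,Z)$.
\end{theorem}

\begin{lemma}[Benchmark]\label{lem:benchmark}
Let $\lambda=\sum_tf^t$. In both models, $(1-\eps)\OPT\le\E\,\LP(\lambda,Z)$. Further, the marginals of any offline rule satisfy $(1-\eps)\,y(A)\le\E\,\nu(\lambda,Z_A)$ for all $A\subseteq J$.
\end{lemma}

\begin{proof}
The arrivals can be coupled to be a subset of independent Poisson arrivals with means $\lambda/(1-\eps)$. This is immediate in the Poisson model. In the sparse model, consider a step with $Q=\sum_if_i^t$. A Poisson process with rates $f^t/(1-\eps)$ has an arrival with probability $1-e^{-Q/(1-\eps)}\ge Q$, and the type of its first arrival has law $f^t/Q$. This gives the coupling.

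Now apply Theorem~\ref{thm:dfm} and $\LP(\lambda/(1-\eps),z)\le\LP(\lambda,z)/(1-\eps)$. The second claim is the case of unit weights on the edges into $A$.
\end{proof}

\subsection{Greedy Flows}

Fix $U\subseteq J$ and an order $\sigma$ on $U$. For $k\in U$ with set of predecessors $P$, its \emph{greedy flow} is
\[
x_k=\nu(\lambda,z_{P\cup\{k\}})-\nu(\lambda,z_P).
\]
Removing a vertex from $U$ has the same effect on the others as setting its demand to zero. We say that $\sigma$ is \emph{sorted by} $\gamma\in\mathbb R^U_{\ge0}$ if $\gamma$ is non-increasing along $\sigma$. The following facts are standard.

\begin{lemma}[Greedy Flows]\label{lem:greedy}
\leavevmode
\begin{enumerate}
\item We have $x_k=\min\{z_k,c_k\}$, where $c_k\ge0$ depends only on $\lambda$ and $z_P$. It is non-decreasing in $\lambda$, non-increasing in $z$, and $1$-Lipschitz in every coordinate.
\item Raising $z_j$ by $a$ lowers only the flows of vertices after $j$, by at most $a$ in total.
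\item If $\sigma$ is sorted by $\gamma$, then lowering $\lambda$ by a vector $f$ lowers $\sum_k\gamma_kx_k$ by at most $\sum_if_i\max_{k\in N(i)\cap U}\gamma_k$. An empty maximum is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(A)=\lambda(N(A))+z(P\setminus A)$, $\alpha=\min_{A\not\ni k}\Phi(A)$, and $\beta=\min_{A\ni k}\Phi(A)$. Removing $k$ from a set does not increase $\Phi$, so $\beta\ge\alpha$. By \eqref{eq:cut}, $x_k=\min\{\alpha+z_k,\beta\}-\alpha$, so we take $c_k=\beta-\alpha$. Both $\alpha$ and $\beta$ are non-decreasing and $1$-Lipschitz in each coordinate. Hence $c_k$ is $1$-Lipschitz.

For monotonicity, let $\lambda'\le\lambda$ and $z'\ge z$, and define $\Phi',\alpha',\beta'$ accordingly. Let $A$ attain $\beta$ and let $A'$ attain $\alpha'$. Then
\begin{align*}
\Phi'(A\cup A')-\Phi'(A')&=\lambda'\big(N(A)\setminus N(A')\big)-z'\big(P\cap A\setminus A'\big)\\
&\le\lambda\big(N(A)\setminus N(A\cap A')\big)-z\big(P\cap A\setminus A'\big)=\Phi(A)-\Phi(A\cap A').
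\end{align*}
Since $k\in A\cup A'$ and $k\notin A\cap A'$, this gives $\beta'-\alpha'\le\beta-\alpha$.

The second part holds because $x_j$ rises by at most $a$ and the total flow $\nu(\lambda,z_U)$ does not fall.

For the third part, let $P_\theta=\{k\in U:\gamma_k\ge\theta\}$. Then $\sum_k\gamma_kx_k=\int_0^\infty\nu(\lambda,z_{P_\theta})\,\dif\theta$. Removing supply $f$ lowers the integrand by at most $f(N(P_\theta))$, and this integrates to the stated bound.
\end{proof}

Given shifts $h\ge0$, the \emph{expected unmet demand} of $k$ under $\sigma$ is
\[
d_k^\sigma=\E\,\big(h_k+Z_k-c_k(\lambda,h+Z)\big)^+\in[0,1+h_k].
\]
Let $\mathcal D(\lambda,U,h)$ be the convex hull of the vectors $d^\sigma$. By Lemma~\ref{lem:greedy}, the set function $F(A)=\E\,\nu(\lambda,(h+Z)_A)$ is monotone and submodular. The vectors $\mathbf 1+h-d^\sigma$ are the vertices of its base polytope. Hence the theory of polymatroids~\cite{Edm70} gives two facts.
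\begin{itemize}
\item[(E1)] If $y\ge0$ and $y(A)\le F(A)$ for all $A\subseteq U$, then some $d\in\mathcal D$ satisfies $d\le\mathbf 1+h-y$.
\item[(E2)] Every minimizer of $\sum_k\gamma_kd_k$ over $\mathcal D$ is a convex combination of vectors $d^\sigma$ with $\sigma$ sorted by $\gamma$.
\end{itemize}

\section{Unweighted and Vertex-Weighted Matching}\label{sec:main}

Throughout this section, let
\[
r=0.762,\qquad \kappa=1+\frac1r,\qquad H=\ln(1+r),\qquad g(y)=\Big(1-\frac y\kappa\Big)^{\kappa}.
\]

\begin{theorem}\label{thm:main}
Consider vertex-weighted matching in the Poisson or the $\eps$-sparse model. For the marginals $y$ of every offline rule, \textbf{Multi-Way SOCS} satisfies
\[
\ALG\ \ge\ \big(1-O(\eps)\big)\sum_{j\in J}w_j\big(1-g(y_j)\big).
\]
\end{theorem}

The function $1-g$ is concave and vanishes at $0$. Hence $1-g(y)\ge(1-g(1))\,y$, where $1-g(1)=1-1.762^{-\kappa}>0.7301$.

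\begin{corollary}
\textbf{Multi-Way SOCS} is $0.73$-competitive for unweighted and vertex-weighted matching in the Poisson model, and in the $\eps$-sparse model when $\eps$ is below an absolute constant.
\end{corollary}

The vectors of matching probabilities that online algorithms can attain on a sparse instance form a compact convex set. Theorem~\ref{thm:main} holds for all positive weights, with the same hidden constant. The separating hyperplane theorem therefore gives a guarantee for each vertex.

\begin{corollary}[Convergence Rate]
For every offline rule, there is an online algorithm that matches each $j\in J$ with probability at least $(1-O(\eps))(1-g(y_j))$.
\end{corollary}

\subsection{Potential Function}

We assign a penalty $u(h,d)$ to an unmatched vertex with shift $h$ and expected unmet demand $d$. The domain is the convex set $\{0\le h\le H,\ 0\le d\le1+h\}$. With $b(h)=(e^h-1)/r\in[0,1]$, define
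\[
u(h,d)=
\begin{cases}
(1+r)^{-\kappa}\exp\Big(\dfrac hr+\kappa\big((1+rd)e^{-h}-1\big)\Big)&0\le d\le b(h),\\[2ex]
e^{-h}\Big(\dfrac{1+rd}{1+r}\Big)^{\kappa}&b(h)\le d\le1,\\[2ex]
e^{d-1-h}&1\le d\le1+h.
\end{cases}
\]
We write $u_h$, $u_d$, and $u_{dd}$ for its partial derivatives.

\begin{lemma}\label{lem:u}
The function $u$ has a Lipschitz gradient. The quantities $u$, $u_d$, and (on each piece) $u_{dd}$ are $\Theta(1)$. Further:
\begin{enumerate}
\item $u(0,1-y)=g(y)$ and $u(h,1+h)=1$;
\item $r\big(u_h+\min\{d,1\}\,u_d\big)=u-u_d$;
\item $1\le u_d/u\le e^{H-h}$;
\item $u_{dd}/u_d$ equals $(1+r)e^{-h}$ for $d<b(h)$, and is at most $1$ for $d>b(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three formulas agree at $d=b(h)$ and at $d=1$. Using $\kappa r=1+r$, their derivatives are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\toprule
&$d<b(h)$&$b(h)<d<1$&$d>1$\\
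\midrule
$u_h/u$&$1/r-\kappa(1+rd)e^{-h}$&$-1$&$-1$\\
$u_d/u$&$(1+r)e^{-h}$&$(1+r)/(1+rd)$&$1$\\
$u_{dd}/u_d$&$(1+r)e^{-h}$&$1/(1+rd)$&$1$\\
\bottomrule
\end{tabular}
\end{center}
The first two rows are continuous across the boundaries. All claims follow by substitution.
\end{proof}

Before step $t$, let $U$ be the set of unmatched vertices, let $h$ be their shifts, and let $\lambda=\sum_{t'\ge t}f^{t'}$ be the remaining supply. The potential is
\begin{equation}\label{eq:potential}
\Psi^t=\min_{d\in\mathcal D(\lambda,U,h)}\ \sum_{k\in U}w_k\,u(h_k,d_k).
\end{equation}
It estimates the total weight that will be left unmatched.

\subsection{Algorithm}

\begin{tcolorbox}
\textbf{Multi-Way SOCS}\\[1ex]
Start with $U=J$ and $h=0$. In each time step $t$:
\begin{enumerate}
\item Let $d$ attain the minimum in \eqref{eq:potential}. Give each $k\in U$ priority $\gamma_k=w_k\,u_d(h_k,d_k)$.
\item Route each type $i$ to a vertex of highest priority in $N(i)\cap U$, if there is one. Let $q_j$ be the sum of $f_i^t$ over the types routed to $j$.
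\item Raise $h_j$ by $a_j=\min\{rq_j,\,H-h_j\}$ for every $j\in U$.
\item If an online vertex arrives and its type is routed to $j$, match it to $j$ and remove $j$ from $U$.
\end{enumerate}
\end{tcolorbox}

By first-order optimality, $d$ also minimizes the linear function $\sum_k\gamma_kd_k$ over $\mathcal D$. By (E2), there is a distribution $\pi$ over orders sorted by $\gamma$ such that $d=\E_{\sigma\sim\pi}\,d^\sigma$. The next two subsections fix the state before step $t$ and this distribution $\pi$.

\subsection{Influence of One Vertex on Another}

For distinct $j,k\in U$, the \emph{influence} $\delta_{jk}$ is the amount by which $d_k$ drops if we replace $Z_j$ by $0$, keeping $\pi$ fixed. We set $\delta_{jj}=0$. By the second part of Lemma~\ref{lem:greedy} and $\E Z_j=1$,
\begin{equation}\label{eq:total}
\delta_{jk}\ge0\qquad\text{and}\qquad\sum_k\gamma_k\delta_{jk}\le\gamma_j.
\end{equation}
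Removing $j$ from $U$ lowers $d_k$ by at least $\delta_{jk}$. The first lemma shows that the same quantity controls the cost of shifting.

\begin{lemma}[Cost of Shifting]\label{lem:shift}
Raising $h$ by a vector $a\ge0$ with $\sum_ja_j\le\eps$ raises $d_k$ by at most
\[
a_k\big(\min\{d_k,1\}+\eps\big)+e^\eps\sum_{j}a_j\delta_{jk}.
\]
\end{lemma}

\begin{proof}
First raise the shifts of the vertices $j\ne k$, one at a time. Let $\varphi(Z)$ be the unmet demand of $k$, averaged over $\pi$. It is non-decreasing and Lipschitz in $Z_j$. Integration by parts gives $\E\,\partial_j\varphi(Z)=\delta_{jk}$. For $v\ge0$, the density of $Z+v$ is at most $e^{\sum_jv_j}$ times that of $Z$. Hence raising $h_j$ by $a_j$ costs at most $e^\eps a_j\delta_{jk}$.

Then raise $h_k$. For a fixed value of $c_k$, this costs at most $a_k\Pr[h_k+a_k+Z_k>c_k]$. Given this event, the excess over $c_k$ has mean at least $1$. Thus the average of this probability is at most the new value of $d_k$, which is at most $d_k+\eps$ by the Lipschitz property. It is also at most $1$.
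\end{proof}

Next we bound a single influence in terms of the recipient's shift.

\begin{lemma}[Bounded Influence]\label{lem:influence}
Let $\tau=e^{-h_k}$. For all $j\ne k$ and all $\mu\ge0$,
\[
\delta_{jk}\le e^{-\tau-\mu}+\mu\,(d_k-\delta_{jk}).
\]
\end{lemma}

\begin{proof}
The inequality is affine in $(\delta_{jk},d_k)$. So it suffices to prove it for a fixed order and fixed values of all demands other than $Z_j$ and $Z_k$.

Let $c$ be the value of $c_k$ when $Z_j=0$, and let $D(x)=\E\,(h_k+Z_k-x)^+$. Then $d_k-\delta_{jk}=D(c)$. By Lemma~\ref{lem:greedy}, $c_k\ge(c-Z_j)^+$. Since $D'(x)=-\min\{1,e^{h_k-x}\}$,
\[
\delta_{jk}\le\E\,D\big((c-Z_j)^+\big)-D(c)=\int_0^ce^{-z}\min\{1,e^{h_k-c+z}\}\,\dif z.
\]
If $c=h_k+s$ with $s\ge0$, then $D(c)=e^{-s}$ and the integral equals $e^{-s}(1+s-\tau)$. Therefore
\[
\delta_{jk}-\mu D(c)\le e^{-s}(1+s-\tau-\mu)\le e^{-\tau-\mu}.
\]
If $c<h_k$, then $D(c)\ge1$ and the integral is at most $1-\tau$. Therefore $\delta_{jk}-\mu D(c)\le1-\tau-\mu\le e^{-\tau-\mu}$.
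\end{proof}

The next lemma determines our choice of $r$. It says that a jump is worth at least an $r$ fraction of its linear approximation.

\begin{lemma}[Value of a Release]\label{lem:release}
For all $j\ne k$,
\[
u(h_k,d_k)-u(h_k,d_k-\delta_{jk})\ \ge\ r\,\delta_{jk}\,u_d(h_k,d_k).
\]
\end{lemma}

\begin{proof}
Drop the subscripts and assume $\delta>0$. Let $b=b(h)$, $\tau=e^{-h}\in[\frac1{1+r},1]$, and $\mu=(1+r)\tau-1\ge0$. For $0\le s\le\delta$, define
\[
L(s)=\int_{d-s}^d\big(1+\mu\,\mathbf 1_{x\le b}\big)\,\dif x .
\]
By the last part of Lemma~\ref{lem:u}, $u_d(h,d-s)\ge e^{-L(s)}u_d(h,d)$.

We claim that $L(\delta)\le0.57$. If $d-\delta\ge b$, then Lemma~\ref{lem:influence} with parameter $0$ gives $L(\delta)=\delta\le e^{-1/1.762}<0.57$. Otherwise, Lemma~\ref{lem:influence} with parameter $\mu$ gives
\begin{equation}\label{eq:chi}
L(\delta)\le\delta+\mu\big(b-(d-\delta)\big)\le e^{-\tau-\mu}+\mu b
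=e^{1-(2+r)\tau}+\frac{2+r-(1+r)\tau-1/\tau}{r}.
\end{equation}
The last expression is below $0.57$ (Appendix~\ref{app:chi}).

The function $L$ is convex and $L(0)=0$, so $L(s)\le0.57\,s/\delta$. Hence
\[
u(h,d)-u(h,d-\delta)\ge u_d(h,d)\int_0^\delta e^{-0.57s/\delta}\,\dif s=\frac{1-e^{-0.57}}{0.57}\,\delta\,u_d(h,d).
\]
Finally, $(1-e^{-0.57})/0.57>0.7622>r$.
\end{proof}

\subsection{Analysis of One Time Step}

\begin{lemma}\label{lem:step}
Conditioned on the state before step $t$,
\[
\E\,\Psi^{t+1}\le\Psi^t+O(\eps)\sum_{j\in U}q_jw_j .
\]
\end{lemma}

\begin{proof}
By the routing rule,
\[
G:=\sum_jq_j\gamma_j=\sum_if_i^t\max_{k\in N(i)\cap U}\gamma_k .
\]
Since $\gamma_k=\Theta(w_k)$, it suffices to prove the lemma with error $O(\eps G)$. We bound $\Psi^{t+1}$ by evaluating its objective with the same distribution $\pi$, restricted to the remaining vertices. We split the step into two operations. First we remove the matched vertex, if any. Then we perform the \emph{update}, which raises $h$ by $a$ and lowers $\lambda$ by $f^t$. Below, $u$ and its derivatives in a term indexed by $j$ are evaluated at $(h_j,d_j)$.

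\paragraph{Removal.}
Vertex $j$ is matched with probability $q_j$. Its own term then disappears, and each other $d_k$ drops by at least $\delta_{jk}$. By Lemma~\ref{lem:release}, the expected decrease of the objective is at least
\begin{equation}\label{eq:removal}
\sum_jq_j\Big(w_ju+r\sum_k\gamma_k\delta_{jk}\Big).
\end{equation}

\paragraph{Update.}
Fix the outcome of the removal, and let $\Delta_k\ge0$ be the increase of $d_k$ in the update. By the Lipschitz property, $\Delta_k\le2\eps$. We also have $\sum_k\gamma_k\Delta_k\le3G$. Indeed, each vertex's own shift contributes at most $\sum_k\gamma_ka_k\le G$ in total. The other vertices' shifts and the lost supply each contribute at most $G$, by the second and third parts of Lemma~\ref{lem:greedy}.

Thus the update changes the objective by $O(G)$ in absolute value, in every outcome. A match occurs with probability at most $\eps$. So up to $O(\eps G)$, the expected change equals the change when no vertex is matched.

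Consider that outcome. As $u$ has a Lipschitz gradient, the change is at most
\[
\sum_k\big(w_ku_ha_k+\gamma_k\Delta_k\big)+O\Big(\sum_kw_k(a_k+\Delta_k)^2\Big),
\]
and the last term is $O(\eps G)$. We bound the effect of the shifts on $\Delta_k$ by Lemma~\ref{lem:shift}, using \eqref{eq:total} to absorb the factor $e^\eps$. We then bound the effect of the lost supply by the third part of Lemma~\ref{lem:greedy}. The expected increase in the update is therefore at most
\begin{equation}\label{eq:update}
\sum_ja_j\Big(w_j\big(u_h+\min\{d_j,1\}u_d\big)+\sum_k\gamma_k\delta_{jk}\Big)+\sum_jq_jw_ju_d+O(\eps G).
\end{equation}

\paragraph{Putting Them Together.}
Subtract \eqref{eq:removal} from \eqref{eq:update} and apply the second part of Lemma~\ref{lem:u}. We get
\[
\E\,\Psi^{t+1}-\Psi^t\le\sum_jw_j\Big(q_j-\frac{a_j}r\Big)(u_d-u)+\sum_j(a_j-rq_j)\sum_k\gamma_k\delta_{jk}+O(\eps G).
\]
The second sum is non-positive. A term of the first sum vanishes unless $a_j<rq_j$. In that case $H-h_j<\eps$, so $u_d-u=O(\eps)$ by the third part of Lemma~\ref{lem:u}. Hence the first sum is $O(\eps G)$.
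\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Initially $h=0$. By Lemma~\ref{lem:benchmark} and (E1), there is a feasible $d$ with $d_j\le1-(1-\eps)y_j$ for all $j$. Hence
\[
\Psi^1\le\sum_jw_j\,g\big((1-\eps)y_j\big).
\]
After the last step the supply is zero, so $d_k=1+h_k$ and $\Psi^{T+1}$ is the unmatched weight. The expected gain in a step is $\sum_jq_jw_j$. Summing Lemma~\ref{lem:step} over the steps gives
\[
\sum_jw_j-\ALG\le\sum_jw_j\,g\big((1-\eps)y_j\big)+O(\eps)\,\ALG .
\]
The theorem follows because $1-g((1-\eps)y)\ge(1-\eps)(1-g(y))$ by concavity.\qed

\subsection{Running Time}

Let $w^*=\max_jw_j$. For any $\xi>0$, the algorithm can be implemented in time polynomial in $|I|$, $|J|$, $T$, and $1/\xi$, with an additional loss of $\xi w^*$.

The objective in \eqref{eq:potential} is smooth and convex. A linear function is minimized over $\mathcal D$ by a sorted order, whose vector $d^\sigma$ can be estimated by sampling $Z$ and computing maximum flows. Hence the Frank--Wolfe method~\cite{Jag13} approximates a solution of suboptimality $\zeta w^*$, with probability $1-\zeta$, in time polynomial in the input size and $1/\zeta$. Since $u_{dd}=\Theta(1)$, this determines every $\gamma_k$ up to $O(\sqrt\zeta)w^*$.

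The proof of Lemma~\ref{lem:step} uses the routing rule only to equate the two expressions for $G$. With estimated priorities they differ by $O(\sqrt\zeta)w^*$. It thus suffices to take $\zeta$ of order $(\xi/T)^2$.

\section{Display Ads in Symmetric Markets}

We identify a type with its neighborhood and its edge weights, so permutations of $J$ act on types. An instance is \emph{$K$-symmetric} if $J$ is partitioned into classes of size at least $K$ such that:
\begin{itemize}
\item all edges from a given type to a given class have the same weight; and
\item the arrival probabilities, or intensities, are invariant under permutations within the classes.
\end{itemize}
For example, an online vertex may be adjacent to one random vertex of a class, to several random vertices from different classes, or to entire classes.

\begin{theorem}\label{thm:display}
On $K$-symmetric instances in the Poisson or the $\eps$-sparse model, \textbf{Sort and Route} is $\big(\frac34-O(K^{-1/2}+\eps)\big)$-competitive for Display Ads.
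\end{theorem}

\subsection{Algorithm}

Number the vertices of each class of size $n$ from $1$ to $n$. Give vertex $k$ the demand
\[
z^*_k=\sum_{m=k}^n\frac1m,
\]
which is the mean of the $k$-th largest of $n$ independent $\mathrm{Exp}(1)$ variables. Let $\lambda=\sum_tf^t$. The function $\LP(\lambda,\cdot)$ is concave and invariant under permutations within the classes. Sorting $Z$ and applying Jensen's inequality and Lemma~\ref{lem:benchmark}, we get
\begin{equation}\label{eq:harmonic}
(1-\eps)\OPT\le\LP(\lambda,z^*).
\end{equation}

Let $x$ be an optimal solution of $\LP(\lambda,z^*)$, and split it over time as $x_{ij}^t=x_{ij}f_i^t/\lambda_i$. For an orbit $\mathcal O$ of types under the permutations, let $s_j^{t,\mathcal O}=\sum_{i\in\mathcal O}x_{ij}^t$. The \emph{held weight} of a vertex is the largest weight assigned to it so far, or zero.

\begin{tcolorbox}
\textbf{Sort and Route}\\[1ex]
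When an online vertex of type $i$ in orbit $\mathcal O$ arrives in step $t$:
\begin{enumerate}
\item Within each class and for every $k$, let $\rho$ map the vertex with the $k$-th largest $s^{t,\mathcal O}$ to the vertex with the $k$-th smallest held weight. Break ties by the numbering.
\item Let $i'=\rho^{-1}(i)$. Sample $j$ with probability $x^t_{i'j}/f^t_{i'}$, and assign the online vertex to $\rho(j)$. With the remaining probability, discard it.
\end{enumerate}
\end{tcolorbox}

The permutation $\rho$ depends on $i$ only through its orbit, and $f_i^t=f_{i'}^t$. Hence, given the past, vertex $\rho(j)$ receives an online vertex from $\mathcal O$ in step $t$ with probability exactly $s_j^{t,\mathcal O}$.

\subsection{Analysis of One Weight-Level}

Fix a class $C$ of size $n$ and a weight-level $\ell>0$. Let $nY$ be the total flow that $x$ sends to $C$ on edges of weight at least $\ell$. The demands in $C$ sum to $n$, so $Y\le1$. Let $R$ be the number of vertices in $C$ whose final held weight is below $\ell$.

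\begin{lemma}\label{lem:level}
We have $\E R\le ne^{-Y}$ and $\E R\le n(1-Y/2)^2+O(\sqrt n)$.
\end{lemma}

\begin{proof}
For each orbit whose edges to $C$ have weight at least $\ell$, take the sum of the $k$ largest values $s^{t,\mathcal O}_j$ over $j\in C$. Let $\phi^t(k)$ be the total over these orbits. The function $\phi^t$ is concave and non-decreasing, with $\phi^t(0)=0$, $\phi^t(n)\le1$, and $\sum_t\phi^t(n)=nY$.

Let $R^t$ be the number of vertices in $C$ with held weight below $\ell$ before step $t$. These vertices come first in the sorted order. So given the past, $R^t$ drops by one with probability $\phi^t(R^t)$ and otherwise stays the same. The first bound follows from $\phi^t(k)\ge\frac kn\phi^t(n)$.

For the second bound, let $p=\lceil n(1-Y/2)\rceil$. The total demand of the vertices numbered above $p$ is
\[
\sum_{k>p}z_k^*=\sum_{m=p+1}^n\frac{m-p}{m}\le n-p-p\ln\frac np+1 .
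\]
The first $p$ vertices receive flow at most $\sum_t\phi^t(p)$ at this level. Since $nY\ge2(n-p)$, we get
\[
\sum_t\phi^t(p)\ge n-p+p\ln\frac np-1 .
\]
Let the first phase be the longest prefix of steps in which $\phi^t(p)$ sums to at most $n-p$. This sum is at least $n-p-1$, and the sum over the remaining steps is at least $p\ln(n/p)-1$.

Realize the process with independent uniform variables $\omega_t\in[0,1]$, letting it drop when $\omega_t\le\phi^t(R^t)$. Let $B$ count the steps of the first phase with $\omega_t\le\phi^t(p)$. At the end of that phase, the process is at most $\max\{p,n-B\}$. Since $\E B\ge n-p-1$ and $\mathrm{Var}\,B\le n$, its expected excess over $p$ is at most $1+\sqrt n$.

Now start a second copy at the minimum of $p$ and the current value, using the same $\omega_t$. As $\phi^t$ is non-decreasing, the gap between the two copies stays non-negative and never grows. We have $\phi^t(k)\ge\frac kp\phi^t(p)$ for $k\le p$. So the expected final value of the second copy is at most
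\[
p\exp\Big(-\ln\frac np+\frac1p\Big)=n\Big(1-\frac Y2\Big)^2+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:display}]
If $Y\le\frac12$, the first bound gives $n-\E R\ge\frac34nY$. If $\frac12<Y\le1$, the second gives
\[
n-\E R\ge nY\Big(1-\frac Y4\Big)-O(\sqrt n)\ge\Big(\frac34-O(K^{-1/2})\Big)nY.
\]
Integrate over $\ell$ and sum over the classes. The left side becomes $\ALG$, and $nY$ becomes $\LP(\lambda,z^*)$. The theorem follows from \eqref{eq:harmonic}.
\end{proof}

\section{Hardness}

Both instances in this section are unweighted. Their stages occupy consecutive time intervals, and a type's rate is its expected number of arrivals. A \emph{private} type has a single neighbor.

\subsection{The Limit on the Convergence Rate}

The following two-stage instance is a Poisson version of the familiar obstruction at $\frac34$; compare~\cite{TWW22}.

\begin{theorem}\label{thm:curve}
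For every $y\in[0,1]$, there are $n$-symmetric Poisson instances with $n$ offline vertices such that, as $n\to\infty$, an offline rule matches each vertex with probability $y-o(1)$. Every online algorithm leaves an average vertex unmatched with probability at least $(1-y/2)^2$.
\end{theorem}

\begin{proof}
In the first stage, a type adjacent to all vertices arrives at rate $ny/2$. In the second, each vertex has a private type that arrives at least once with probability $y/2$. The offline rule matches the private arrivals first, and then matches the others to uniformly random remaining vertices. Its marginals tend to $y$ by the law of large numbers.

An online algorithm leaves at least $n(1-y/2)$ vertices unmatched in expectation after the first stage. Each of them has no later neighbor with probability $1-y/2$.
\end{proof}

The case $y=1$ shows that the constant in Theorem~\ref{thm:display} is optimal. Further, the gap $g(y)-(1-y/2)^2$ is non-decreasing on $[0,1]$, because the convex function $(1-y/\kappa)^{\kappa-1}$ is at most $1-y/2$ at both endpoints. So the gap is at most $g(1)-\frac14<0.02$.

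\subsection{Ratio 3/4 Is Not Attainable on General Graphs}

\begin{theorem}\label{thm:hard}
There is an unweighted Poisson instance and a constant $c>0$ such that every online algorithm satisfies $\ALG\le(\frac34-c)\OPT$.
\end{theorem}

Discretizing this instance finely gives the same conclusion in the Non-IID model.

\begin{proof}
Let $m$ be a large constant and $\theta=1/(5m)$. Take $n$ clusters of $m$ offline vertices each. There are four stages.
\begin{enumerate}
\item A type adjacent to all vertices arrives at rate $ns$, where $s$ is chosen below.
\item For each cluster, a type adjacent to the whole cluster arrives at rate $2m/5$.
\item For each pair within a cluster, a type adjacent to that pair arrives at rate $\theta/\binom m2$.
\item Each vertex has a private type of rate $\ln2$.
\end{enumerate}

\paragraph{Offline.}
Fix a cluster. Let $W\sim\mathrm{Poisson}(2m/5)$ be its number of arrivals in stage 2. Let $B\sim\mathrm{Bin}(m,\frac12)$ count its vertices with a private arrival. Let $V$ indicate that it has an arrival in stage 3 and that the first one has a neighbor with no private arrival. Then $\E V=\frac34(1-e^{-\theta})$.

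The last three stages can match $\min\{m,B+V+W\}$ vertices of the cluster. Set $s=m-\E\min\{m,B+V+W\}$. By the law of large numbers, the first stage fills all but $o(n)$ of the remaining vertices in expectation. Hence $\OPT=(1-o(1))nm$ as $n\to\infty$.

Let $\mu=s+2m/5$. Since $\E\,(B+V+W-m)^+=e^{-\Omega(m)}$,
\begin{equation}\label{eq:mu}
\frac m2-\theta\ \le\ \mu\ \le\ \frac m2-\frac34\theta+\frac38\theta^2+e^{-\Omega(m)}.
\end{equation}

\paragraph{Online.}
Let $X_1$ and $X$ count the vertices of the cluster that are matched after stages 1 and 2, respectively. Then $X\le X_1+W$, and $X_1$ is independent of $W$. An arrival in stage 3 is useless if both its neighbors are matched. A vertex that is unmatched after stage 3 gets matched with probability at most $\frac12$. So the expected number of matched vertices in the cluster is at most $\frac m2+\frac12\E\,\varphi(X)$, where
\[
\varphi(x)=x+\theta\Big(1-\frac{x(x-1)}{m(m-1)}\Big).
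\]
This function is concave and increasing on $[0,m]$. Let $\bar\varphi$ extend it along its tangent beyond $m$. The average of $\E X_1$ over the clusters is at most $s$. By Jensen's inequality, the average of $\E\,\varphi(X)$ is at most
\[
\E\,\bar\varphi(s+W)\le\E\,\varphi(s+W)+e^{-\Omega(m)}.
\]
By \eqref{eq:mu},
\[
\E\,(s+W)(s+W-1)=\mu^2-\mu+\frac{2m}5\ge\frac{m(m-1)}4+m\Big(\frac3{20}-\theta\Big).
\]
Using \eqref{eq:mu} again, we conclude that
\[
\E\,\bar\varphi(s+W)\le\frac m2+\frac38\theta^2-\frac{\theta\,(3/20-\theta)}{m-1}+e^{-\Omega(m)}=\frac m2-\frac{0.015-o(1)}{m^2},
\]
where $o(1)$ refers to $m\to\infty$. Thus $\ALG\le n(\frac34m-\Omega(m^{-2}))$. Fix a large $m$, and then take $n$ large.
\end{proof}

\appendix

\section{Omitted Analysis of a Univariate Function}\label{app:chi}

With $r=0.762$, the last expression in \eqref{eq:chi} is
\[
\chi(\tau)=e^{1-2.762\tau}+\frac{2.762-1.762\tau-1/\tau}{0.762}.
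\]
We show that $\chi(\tau)<0.57$ for $1/1.762\le\tau\le1$. The function $\tau^3e^{1-2.762\tau}$ is increasing on $(0,1]$. Hence
\[
\tau^3\chi''(\tau)=2.762^2\,\tau^3e^{1-2.762\tau}-\frac2{0.762}\le2.762^2e^{-1.762}-\frac2{0.762}<0,
\]
so $\chi$ is concave and lies below its tangent at $0.59$. Direct evaluation gives $\chi(0.59)<0.569$ and $-0.015<\chi'(0.59)<0$. Since $0.59-1/1.762<0.023$, we conclude that
\[
\chi(\tau)<0.569+0.015\cdot0.023<0.57 .
\]

\end{document}
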